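\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincoro}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[lemma]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathcal B}
\renewcommand{\P}{\mathbb P}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\begin{document}
\title{Total variation cutoff on triangle complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peres conjectured that simple random walk has cutoff on every family of vertex-transitive expanders of bounded degree. The known cases rely on a global hypothesis, such as the Ramanujan property or a density bound for eigenvalues, or on a small abelian-like structure that makes the walk tractable.

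We show that a condition on the neighbors of a single vertex is enough. If the neighborhood of every vertex is the incidence graph of a projective plane of order $q$, then the walk from all but $o(n)$ of the $n$ vertices has cutoff at time $\frac{q^2+q+1}{q^2-1}\log_{q^2}n$, the earliest time allowed by volume growth. The conjecture therefore holds for all vertex-transitive graphs of this kind, including the standard Cayley graphs of all finite quotients of $\widetilde A_2$-groups. The proof is entropic. It uses no arithmetic and no group acting on the universal cover other than the deck group, so the planes may be non-Desarguesian and the cover may be an exotic building.
\end{abstract}
\maketitle

\section{Introduction}

Let $(X_t)$ be simple random walk on a finite connected regular graph with uniform distribution $\pi$, and put
$$d_v(t)=\|\P_v(X_t\in\cdot)-\pi\|_{\mathrm{TV}},\qquad \tmix(\epsilon)=\min\{t:\max_v d_v(t)\le\epsilon\}.$$
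A sequence of graphs has \emph{cutoff} at time $t_n$ if $\tmix(\epsilon)/t_n\to1$ for every $0<\epsilon<1$.

Ding, Lubetzky and Peres \cite{DLP} proved that lazy birth-and-death chains have cutoff exactly when the product of the mixing time and the spectral gap diverges. They asked whether this criterion also governs vertex-transitive graphs of bounded degree. On expanders the product always diverges, and the question becomes Peres's conjecture that all vertex-transitive expanders have cutoff. We prove it for a class of graphs defined by a local condition.

A \emph{triangle complex of order $q$} is a quotient $X=\Lambda\backslash\B$ with finitely many vertices, where $\B$ is a building of type $\widetilde A_2$ and order $q\ge2$, and $\Lambda$ is a group of automorphisms acting freely on its vertices. By a theorem of Tits \cite{Tits}, this includes every finite connected simplicial complex whose vertex links are incidence graphs of projective planes of order $q$. The walk on $X$ is the projection of simple random walk on the graph of $\B$, which has degree $2(q^2+q+1)$.

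\begin{maintheorem}\label{thm-main}
Fix $q$, consider any sequence of triangle complexes of order $q$ with $n\to\infty$ vertices, and set
$$t_n=\frac{q^2+q+1}{q^2-1}\,\log_{q^2}n .$$
For every $0<\epsilon<1$ we have $\min_v d_v(\lfloor(1-\epsilon)t_n\rfloor)\to1$, while $d_v(\lceil(1+\epsilon)t_n\rceil)\to0$ uniformly over $v$ outside a set of $o(n)$ vertices.
\end{maintheorem}

The building may change along the sequence, and nothing is assumed about $\Lambda$.

\subsection{Background}
Transitivity cannot be dropped from the conjecture, as Lubetzky and Sly \cite{LS} showed. Lubetzky and Peres \cite{LP} proved cutoff on all Ramanujan graphs, and Ozawa \cite{Ozawa} gave an entropic proof. Extensions under other global hypotheses appear in \cite{BL,Altschuler}. See \cite{Salez} for a survey.

The closest earlier result is due to Chapman and Parzanchevski \cite{CP}. They proved cutoff on the \emph{Ramanujan} quotients of the building of $\mathrm{PGL}_d$ over a local field. For $d=3$ their cutoff time is our $t_n$, with a window of order $\sqrt{\log n}$. Not every triangle complex is Ramanujan: explicit Cayley examples are given in \cite{EFMP}. The established way to treat such examples is to replace the Ramanujan property by the Sarnak--Xue density hypothesis \cite{GK1,GK2}, and to verify that hypothesis for particular congruence subgroups using automorphic forms \cite{EFMP,DEP}. Theorem~\ref{thm-main} needs neither hypothesis. Its only spectral input is the gap that follows from the shape of the links.

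\subsection{Transitive complexes}
An \emph{$\widetilde A_2$-group} is a group acting simply transitively on the vertices of $\B$ by type-rotating automorphisms. The graph of $\B$ is then its Cayley graph for a standard set of generators \cite{CMSZ}.

\begin{maincoro}\label{cor-transitive}
Every sequence of vertex-transitive triangle complexes of order $q$ with $n\to\infty$ vertices has cutoff at time $t_n$. In particular, this holds for the standard Cayley graphs of any finite quotients of $\widetilde A_2$-groups of order $q$ whose sizes diverge.
\end{maincoro}

Two vertices of $\B$ have a vector distance $\lambda=(a,b)\in\Z_{\ge0}^2$. Their graph distance is $a+b$, and the sphere of vector radius $\lambda$ has size of order $q^{2(a+b)}$. Theorem~\ref{thm-main} rests on the fact that spheres project almost injectively until they are as large as $X$.

\begin{maintheorem}\label{thm-sphere}
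Fix $q$ and $\epsilon>0$, and let $q^{2(a+b)}\le n^{1-\epsilon}$. Choose a uniform vertex of $X$, lift it to $\B$, and choose a uniform vertex $y$ in the sphere of vector radius $(a,b)$ around the lift. The probability that at least $n^\epsilon$ vertices of this sphere have the same image as $y$ tends to $0$ as $n\to\infty$, uniformly in $X$ and $(a,b)$.
\end{maintheorem}

Suppose that many geodesics with a common start had a common end. We join two of them into a piece of a flat plane, and examine the entropy of the vertex at each position of that plane. Counting shows that this entropy is largest at the junction. An incidence inequality shows that it strictly increases in a direction transverse to the two geodesics, which is a contradiction.

The incidence inequality is Kaufman's projection argument \cite{Kaufman}. We use it as a finite substitute for the high entropy method of Einsiedler and Katok \cite{EK}, in the spirit of the structure theorem of Nevo and Zimmer \cite{NZ}. Moving transversally in a flat spanned by two boundary points is an idea that also appears in \cite{FL,FMW}. For a different quantitative use of higher-rank rigidity, see \cite{GMSY}.

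Section~\ref{sec-cutoff} collects the geometry and deduces Theorem~\ref{thm-main} and Corollary~\ref{cor-transitive} from Theorem~\ref{thm-sphere}. Section~\ref{sec-entropy} develops the entropy inequalities, and Section~\ref{sec-proof} proves Theorem~\ref{thm-sphere}. Section~\ref{sec-conclusion} lists what remains open.

\section{Cutoff in triangle complexes}\label{sec-cutoff}

Logarithms are to base $q$, and $T=\log n$. Constants may depend on $q$. We assume that $\Lambda$ is type-rotating. This is harmless: it amounts to passing to a cover of degree at most two, and both theorems descend from such a cover.

\subsection{Proofs of Theorem~\ref{thm-main} and Corollary~\ref{cor-transitive}}
The walk on a link has second eigenvalue $\sqrt q/(q+1)<\frac12$. Garland's method, in the form of \cite{Oppenheim}, therefore bounds the second eigenvalue of the walk on $X$ away from $1$. The least eigenvalue is at least $-\frac12$, since every edge lies in the same number of triangles. So the walk contracts mean-zero functions in $\ell^2$ by a factor $\sigma=\sigma(q)<1$.

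Let $(a_t,b_t)$ be the vector distance traveled by the lifted walk. Given $(a_t,b_t)$, the walk is uniform on the corresponding sphere, and
$$\frac{a_t+b_t}{t}\longrightarrow\frac{q^2-1}{q^2+q+1}\quad\text{in probability.}$$
The law of $(a_t,b_t)$ depends only on $q$; see \cite{Parkinson} and \cite[Section 3.1]{CP}. A ball of radius $r$ has $O(r^2q^{2r})$ vertices. At time $(1-\epsilon)t_n$ the walk is thus confined, with high probability, to $o(n)$ vertices. This is the lower bound.

Now let $t=\lfloor(1-2\epsilon)t_n\rfloor$ with $\epsilon$ small. With high probability $(1-3\epsilon)T\le2(a_t+b_t)\le(1-\epsilon)T$. By Theorem~\ref{thm-sphere} and Markov's inequality, for all but $o(n)$ starting vertices we may discard $o(1)$ of the law of $X_t$ so that every remaining atom is $O(n^{-1+4\epsilon})$. After $s$ more steps, Cauchy--Schwarz gives
$$d_v(t+s)\le o(1)+O(\sigma^sn^{2\epsilon}).$$
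This tends to $0$ for some $s=O(\epsilon T)$. As $\epsilon$ is arbitrary, Theorem~\ref{thm-main} follows.

On a vertex-transitive graph $d_v$ does not depend on $v$. The Cayley graph of a quotient $\Gamma/N$ of an $\widetilde A_2$-group is the graph of $N\backslash\B$. This proves Corollary~\ref{cor-transitive}.\qed

\subsection{Charts}
The model apartment is $\A=\R^3/\R(1,1,1)$. We use the coordinates $(a,b)=(v_1-v_2,v_2-v_3)$, in which its vertices form $\Z^2$. The six \emph{roots} are the functions $v\mapsto v_i-v_j$, denoted by $ij$. Thus $12$, $23$ and $13$ are $a$, $b$ and $a+b$. Put
$$\omega_1=(1,0),\qquad\omega_2=(0,1),\qquad\mu=(1,1),\qquad(a,b)^*=(-b,-a).$$
The reflection $*$ belongs to the Weyl group. We order $\A$ coordinatewise in $(a,b)$, and write $[u,v]$ for the parallelogram $\{w:u\le w\le v\}$.

A \emph{polygon} is a nonempty set $\Omega=\{v:v_i-v_j\le r_{ij}\text{ for all }i\ne j\}$. Points and segments are allowed. Its \emph{levels} are $r_{ij}(\Omega)=\max_\Omega(v_i-v_j)$, and it is a \emph{lattice polygon} if they are integers. Set $|\Omega|=\sum r_{ij}(\Omega)$, so that $|[u,u+(a,b)]|=2(a+b)$. The smallest polygon containing $\Omega$ and $\Omega'$ is denoted by $\Omega\vee\Omega'$.

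A \emph{lifted chart} on a lattice polygon is the restriction of a type-rotating isomorphism from $\A$ onto an apartment of $\B$. A \emph{chart} is a lifted chart modulo $\Lambda$. We write $x_\Omega$ for the restriction of a chart $x$ to $\Omega$, and $x_v$ for its value at a vertex. A \emph{sector} is a lifted chart on the cone $\{v\ge0\}$. We use the following standard facts; see \cite[Chapter 11]{AB}, and \cite{BCL} for the counting.

\begin{enumerate}
\item[(B1)] The set on which two lifted charts agree is a lattice polygon or is empty. Since $\Lambda$ acts freely, $x_\Omega$ and $x_{\Omega'}$ therefore determine $x_{\Omega\vee\Omega'}$ whenever $\Omega\cap\Omega'\neq\emptyset$.
\item[(B2)] For $\Omega\subset\Omega'$, all charts on $\Omega$ have the same number of extensions to $\Omega'$, and this number is of order $q^{|\Omega'|-|\Omega|}$. Lifted charts on $[0,\lambda]$ correspond to pairs of vertices at vector distance $\lambda$.
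\item[(B3)] $\B$ is CAT(0). Two flat pieces that leave a common wall segment through different chambers form one flat piece. A sector and a chamber containing its tip lie in a common apartment. So do two sectors with the same tip whose first chambers are opposite in the link.
\end{enumerate}

Fix a vertex $y\in\B$. A \emph{point} or \emph{line of depth $j$} at $y$ is a lifted chart on $[0,j\omega_1]$ or $[0,j\omega_2]$, respectively, sending $0$ to $y$. They are \emph{incident} if they are the two sides of a lifted chart on the triangle $[0,j\omega_1]\vee[0,j\omega_2]$. At depth $1$ this is the projective plane of the link. In general it is a Hjelmslev plane, and the next lemma is a classical property of these planes \cite{HVM}.

\begin{lemma}\label{lem-incidence}
Suppose that two points of depth $m$ are both incident with two lines of depth $m$. If the lines agree to depth exactly $j$, then the points agree to depth at least $m-j$.
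\end{lemma}
\begin{proof}
Let $j<m$, and take a point incident with both lines. By (B1), the two resulting triangle charts agree at $(i,j)$ for $0\le i\le m-j$. They differ at $(i,j+1)$ for $0\le i<m-j$, as otherwise they would agree at $(0,j+1)$.

We claim that their value at $(i,j)$ is determined by the two lines. Suppose that this holds for some $i<m-j$. Then (B1) determines the two distinct values at $(i,j+1)$. These are two lines in the link of the vertex at $(i,j)$, and the vertex at $(i+1,j)$ is their unique common point. This proves the claim. Finally, the values at $0$ and $(m-j,j)$ determine the point to depth $m-j$.
\end{proof}

The next lemma joins two almost opposite sectors into one apartment.

\begin{lemma}\label{lem-glue}
Let $s,s'$ be sectors with the same tip. Suppose that at depth $m$ the point of neither is incident with the line of the other. Then there are a lifted chart $z$ on $\A$ and $u,u'\in\Z^2$ of norm $O(m)$ such that
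$$z(v^*)=s(v+u),\qquad z(v)=s'(v+u')\qquad\text{for all }v\ge m\mu .$$
\end{lemma}
\begin{proof}
Let $d$ be the largest depth at which the point of $s'$ is incident with the line of $s$, and let $d'$ be the same with $s,s'$ exchanged. If $d=d'=0$, the first chambers are opposite and (B3) gives $z$. It therefore suffices to decrease $\max(d,d')$ by moving the tip $y$ to a neighbor and replacing both sectors by the parallel sectors there. Each new sector will agree on $\{v\ge\mu\}$ with the old one shifted by one step. Write $p_1,l_1$ and $p_1',l_1'$ for the points and lines of depth $1$.

First we check that if $d\ge1$, then moving to $p_1'$ decreases $d$. The lines of $s$ and of its parallel at $p'_1$ bound a flat strip of width one, by (B3). A triangle of side $r\ge1$ that witnesses incidence at $p_1'$ leaves this strip through a different chamber, because $s'(2\omega_1)$ is not adjacent to $y$. Together they contain a triangle of side $r+1$ that witnesses incidence at $y$. Hence the new depth is at most $d-1$.

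If $p_1=p_1'$, moving there decreases both $d$ and $d'$. The case $l_1=l_1'$ is dual. Otherwise only one of $d,d'$ is positive, since two points do not lie on two lines. Say it is $d$, and move to $p_1'$. In the link of $p_1'$, the vertices $l_1$ and $l_1'$ are distinct points on the line $y$. The new point of $s$ is $l_1$, and the new line of $s'$ passes through $l_1'$ and differs from $y$. They are not incident, so $d'$ stays $0$.
\end{proof}

\section{Entropy of random charts}\label{sec-entropy}

For a discrete random variable $Y$, let $\iota(Y)$ be the function $-\log\P(Y=\cdot)$ evaluated at $Y$. Put $\iota(Y\mid Y')=\iota(Y,Y')-\iota(Y')\ge0$. These are random variables.

An event holds \emph{reliably} if it fails with probability smaller than every power of $1/T$. We write $U\lesssim V$ if reliably $U\le V+O(\sqrt T)$. Only polynomially many (in $T$) variables and parameters will occur, so all such statements hold simultaneously. Markov's inequality gives
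\begin{align}
\iota(Y\mid Y')&\lesssim\log N\quad\text{if, given $Y'$, $Y$ takes at most $N$ values},\label{eq-count}\\
\iota(Y\mid Y',Y'')&\lesssim\iota(Y\mid Y').\label{eq-condition}
\end{align}
For example, the likelihood ratio $q^{\iota(Y\mid Y',Y'')-\iota(Y\mid Y')}$ has mean at most $1$. For the same reason, conditioning on an event of probability at least $T^{-3}$ reliably changes each $\iota(Y)$ by $O(\sqrt T)$.

Throughout this section, $z$ is a random chart, with any law, on a polygon of diameter $O(T)$. The random variable $S$ takes at most $n$ values, and for some fixed $\epsilon>0$,
\begin{equation}\label{eq-unmixed}
\iota(z_v\mid S)\lesssim(1-\epsilon/2)T\qquad\text{for every vertex $v$ of the polygon.}
\end{equation}

\subsection{Two inequalities}
Fix a vertex $v$ and an integer $m$. Let $\Omega(r,s,t)$ be obtained from $[v-m\mu,v]$ by raising the levels of $12,23,13$ by $r,s,t$. For $0\le j\le m$ put
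$$W=(S,z_{\Omega(0,0,0)}),\quad D_j=z_{\Omega(j,0,0)},\quad L_j=z_{\Omega(0,j,j)},\quad Q_j=z_{\Omega(j,0,j)}.$$
Given $W$, the variables $Q_j$ and $L_j$ amount to an incident point and line of depth $j$ at $z_v$, and $D_j$ is a function of $Q_j$. The pair $(D_m,L_m)$ amounts to $z_{\Omega(m,m,m)}$, so it determines $Q_m$. Let
$$I=\iota(D_m\mid W)+\iota(L_m\mid W)-\iota(D_m,L_m\mid W).$$

\begin{lemma}\label{lem-projection}
Let $0\le\alpha\le1$ and $u\ge0$. Reliably, if $\iota(D_j\mid W)$ and $\iota(L_j\mid W)$ are at least $\alpha j-u$ for all $j\le m$, then
$$\iota(Q_m\mid D_m,W)+2I\ge\alpha m-2u-O(\sqrt T).$$
\end{lemma}
\begin{proof}
Condition on $W$, and let $\nu_1,\nu_2$ be the laws of $D_m,L_m$. Fix integers $A,J$. Let $\mathcal E$ be the set of values $(D,L)$ that satisfy the hypothesis, $\lfloor\iota(Q_m\mid D_m)\rfloor=A$ and $\lfloor I\rfloor=J$. Then $\P(\mathcal E)\le q^{J+1}(\nu_1\otimes\nu_2)(\mathcal E)$.

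For a fixed $D$, the pairs in $\mathcal E$ produce at most $q^{A+1}$ points $Q_m$. By Cauchy--Schwarz,
$$(\nu_1\otimes\nu_2)(\mathcal E)^2\le q^{A+1}(\nu_1\otimes\nu_2\otimes\nu_2)(\mathcal T),$$
where $\mathcal T$ consists of the triples $(D,L,L')$ such that $(D,L)$ and $(D,L')$ lie in $\mathcal E$ and produce the same point.

The pairs $(L,L')$ occurring in $\mathcal T$ that agree to depth exactly $j$ have mass at most $q^{-\alpha j+u}$. By Lemma~\ref{lem-incidence}, such a pair determines $Q_{m-j}$, and hence $D_{m-j}$. The compatible $D$ thus have mass at most $q^{-\alpha(m-j)+u}$. Summing over $j$,
$$\P(\mathcal E)^2\le(m+1)\,q^{A+2J+3-\alpha m+2u}.$$
Reliably $A$ and $J$ are $O(T)$. Sum over those with $A+2J\le\alpha m-2u-\sqrt T$.
\end{proof}

\begin{lemma}\label{lem-gap}
Let $c_0=\log(1/\sigma)$. For each $m\le\epsilon T/(2c_0)$ there is $\lambda$ with $0\le\lambda\le m\mu$ such that, for every $v$,
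$$\iota(z_{[v,v+\lambda]}\mid S)\lesssim|[0,\lambda]|+\tfrac12\big(\iota(z_v\mid S)+\iota(z_{v+\lambda}\mid S)\big)-c_0m .$$
\end{lemma}
\begin{proof}
Let $\lambda$ be the most likely vector distance traveled by the walk in $m$ steps. It has probability at least $(m+1)^{-2}$. So the number of charts on $[v,v+\lambda]$ whose two ends lie in sets $U,U'\subset X$ is at most
$$O\Big(m^2q^{|[0,\lambda]|}\big(|U||U'|/n+\sigma^m\sqrt{|U||U'|}\big)\Big).$$
Condition on $S$, and let $U$ and $U'$ be level sets of $\lfloor\iota(z_v\mid S)\rfloor$ and $\lfloor\iota(z_{v+\lambda}\mid S)\rfloor$, with values $A$ and $A'$. Their sizes are at most $q^{A+1}$ and $q^{A'+1}$. By \eqref{eq-unmixed} and the bound on $m$, the term with $\sigma^m$ dominates, up to a factor $q^{O(\sqrt T)}$. Now apply \eqref{eq-count}.
\end{proof}

\subsection{Limit profiles}
Let $\sqrt T\ll\ell=O(T)$, and suppose that $z$ is defined on $\ell\Delta$ for a fixed polygon $\Delta$ with interior. We round levels to integers when needed. For each $n$ choose an outcome at which all the reliable statements above hold. By \eqref{eq-count}, (B2) and Arzel\`a--Ascoli, along a subsequence the limit
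$$h(\Omega)=\lim\ell^{-1}\big(\iota(z_{\ell\Omega}\mid S)-\iota(z_{\ell v_0}\mid S)\big)$$
exists for all polygons $\Omega\subset\Delta$, where $v_0\in\Delta$ is a base point. We call $h$ a \emph{profile}, and write $h(v)$ for $h(\{v\})$. For $\Omega\subset\Omega'$ and $\Omega\subset\Omega''$, \eqref{eq-count}, \eqref{eq-condition} and (B1) give
\begin{gather}
0\le h(\Omega')-h(\Omega)\le|\Omega'|-|\Omega|,\label{eq-lip}\\
h(\Omega'\vee\Omega'')-h(\Omega')\le h(\Omega'')-h(\Omega).\label{eq-submod}
\end{gather}

A \emph{hexagon} is a polygon with six sides of positive length. \emph{Pushing} its $ij$-side means raising $r_{ij}$ and keeping the other levels. The next proposition assigns to each position and root the rate at which such a push creates entropy.

\begin{proposition}\label{prop-rates}
For every profile there are measurable functions $e_{ij}:\Delta\to[0,1]$ with the following properties.
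\begin{enumerate}
\item[(a)] For a.e.\ $v$, the derivative of $h$ at $v$ in direction $u$ is $\sum e_{ij}(v)(u_i-u_j)$.
\item[(b)] Pushing the $ij$-side of a hexagon by $t$ increases $h$ by at most $\int_0^te_{ij}(v_s)\,ds$, for almost every straight path $(v_s)$ that stays in the interior of the moving side.
\item[(c)] If $h([u,v])=h(u)+|[u,v]|$, then $e_{12}=e_{23}=e_{13}=1$ a.e.\ on $[u,v]$.
\item[(d)] Almost everywhere, for distinct $i,j,l$: if $e_{ij}>0$ and $e_{jl}>0$, then $e_{il}\ge\max(e_{ij},e_{jl})$.
\item[(e)] Almost everywhere: if $e_{12}=e_{23}=e_{13}=1$, then $e_{31}=0$.
\end{enumerate}
The statements obtained from (c) and (e) by the reflection $*$ also hold.
\end{proposition}
\begin{proof}
The levels identify hexagons with an open convex cone in $\R^6$. By \eqref{eq-lip}, $g_{ij}=\partial h/\partial r_{ij}$ exists a.e.\ and lies in $[0,1]$.

Fix $ij$. For hexagons $\Omega$ whose $ij$-side has midpoint $0$, let $G(v,\Omega)=g_{ij}(v+\Omega)$. By \eqref{eq-submod}, $G(v,\cdot)$ is nonincreasing under inclusion wherever it is defined. Any one such hexagon contains all sufficiently small ones. So for a.e.\ $v$, $G(v,\Omega)$ tends to its supremum as $\Omega$ shrinks to $0$. Define $e_{ij}(v)$ to be this supremum. A hexagon with $v$ in the interior of its $ij$-side contains small hexagons of the above form at $v$, which gives (b).

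If the $ij$-side of $\Omega$ has midpoint $w$, then $g_{ij}(v+\kappa\Omega)=G(v+\kappa w,\kappa(\Omega-w))$. By bounded convergence and the continuity of translations in $L^1$, this tends to $e_{ij}(v)$ in $L^1_{\mathrm{loc}}(dv\,d\Omega)$ as $\kappa\to0$. Pass to a sequence $\kappa\to0$ along which the convergence holds in $L^1_{\mathrm{loc}}(d\Omega)$ for a.e.\ $v$. Since $h$ is Lipschitz, for such $v$ and along this sequence,
\begin{equation}\label{eq-tangent}
h(v+\kappa\Omega)=h(v)+\kappa\sum_{i\ne j}e_{ij}(v)\,r_{ij}(\Omega)+o(\kappa),
\end{equation}
uniformly over all polygons $\Omega$ in a bounded region. Taking $\Omega=\{u\}$ gives (a).

Under the hypothesis of (c), \eqref{eq-lip} forces $h(\Omega)=h(u)+|\Omega|$ whenever $u\in\Omega\subset[u,v]$. Let $\Omega$ be a hexagon in the interior of $[u,v]$. Pushing its side $12$, $23$ or $13$ increases $h(\Omega\vee\{u\})$ at rate $1$. By \eqref{eq-submod}, it increases $h(\Omega)$ at rate $1$ too. This gives (c).

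For (d), apply Lemma~\ref{lem-projection} at $\ell v$ with $m=\lfloor\kappa\ell\rfloor$. Let $n\to\infty$ and then $\kappa\to0$. By \eqref{eq-tangent}, up to errors $o(m)$,
\begin{gather*}
\iota(D_j\mid W)=e_{12}\,j,\qquad\iota(L_j\mid W)=(e_{23}+e_{13})\,j,\\
I=0,\qquad\iota(Q_m\mid D_m,W)=e_{13}\,m .
\end{gather*}
Hence $e_{13}\ge\min(e_{12},e_{23}+e_{13})$. So $e_{23}>0$ implies $e_{13}\ge e_{12}$. The argument is symmetric under permuting the indices and under exchanging points with lines, and (d) follows.

For (e), suppose that $e_{12}=e_{23}=e_{13}=1$ and $e_{31}>0$. Then (d) gives $e_{32}=e_{21}=1$, and next $e_{31}=1$. With all six rates equal to $1$, \eqref{eq-tangent} reads $h(v+\kappa\Omega)=h(v)+\kappa|\Omega|+o(\kappa)$. But for each small $\kappa$, Lemma~\ref{lem-gap} yields $\lambda\in[0,\kappa\mu]$ with
$$h([v,v+\lambda])\le|[0,\lambda]|+\tfrac12\big(h(v)+h(v+\lambda)\big)-c_0\kappa .$$
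These two statements are incompatible.
\end{proof}

\section{Proof of Theorem~\ref{thm-sphere}}\label{sec-proof}

Let $x$ be a uniform chart on $[0,\lambda]$. Then $\iota(x\mid x_0,x_\lambda)$ is the logarithm of the multiplicity in Theorem~\ref{thm-sphere}. Suppose that the theorem fails. Then, along some sequence of complexes, $|[0,\lambda]|\le(1-\epsilon)T$ and
\begin{equation}\label{eq-failure}
\iota(x\mid x_0,x_\lambda)\ge\epsilon T\quad\text{with probability bounded away from }0.
\end{equation}
We pass to subsequences without further comment.

\subsection{Locating a junction}
We first find a position at which the last steps of the chart, in both directions, cannot be recovered from its two ends.

\begin{lemma}\label{lem-junction}
Assume \eqref{eq-failure}. There are $\eta>0$, integers $k$ with $\sqrt T\ll k\ll T$, a sequence $\delta\to0$, and lattice points $w\le-2k\mu$ with $|[w,0]|\le(1-\epsilon)T+8k$, such that the following holds. For a uniform chart $x$ on $[w,0]$, with probability at least $1/(2T)$,
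\begin{equation}\label{eq-spread}
\iota\big(x_{[-j'\omega_i,0]}\mid x_w,x_{[-j\omega_i,0]}\big)\ge\eta(j'-j)-\delta k
\end{equation}
for $i=1,2$ and all $0\le j\le j'\le k$.
\end{lemma}
\begin{proof}
Let $R=\lceil6T\rceil$. By (B2) we may regard the chart in \eqref{eq-failure} as the restriction of a uniform chart $x$ on $[-R\mu,R\mu]$. Write $x^-=x_{[-R\mu,0]}$ and $x^p=x_{[p,R\mu]}$. For lattice points $p\in[-5T\mu,\lambda]$ define
$$c(p)=\iota(x\mid x^-,x^p),$$
the logarithm of the number of charts that agree with $x$ on both parallelograms. The function $c$ is nondecreasing. For $p'\le p$,
\begin{equation}\label{eq-increment}
c(p)-c(p')=\iota(x^{p'}\mid x^-,x^p)\lesssim|[p',p]| .
\end{equation}
By \eqref{eq-count}, $\iota(x^-,x^\lambda)\lesssim\iota(x_0,x_\lambda)+|[-R\mu,0]|+|[\lambda,R\mu]|$. By (B2), this gives
\begin{equation}\label{eq-top}
\iota(x_{[0,\lambda]}\mid x_0,x_\lambda)\lesssim c(\lambda).
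\end{equation}

\emph{Step 1: reliably, $c(p)=0$ whenever a coordinate of $p$ is at most $-4T$.} By monotonicity and symmetry we may take $p=(-s,b)$, where $s=\lceil4T\rceil$ and $b\le T/2$ is the second coordinate of $\lambda$. If $b=0$, (B1) applies directly, so let $b\ge1$.

Suppose that $x'\ne x$ agrees with $x$ on both parallelograms. Lift both so that they agree on $[-R\mu,0]$. Then $x'=\gamma x$ on $[p,R\mu]$ for some $\gamma\in\Lambda$, and $\gamma\ne1$ by (B1). The polygon on which the lifts agree contains $[-R\mu,0]$ and not $p$. Hence its $23$-level is some $j$ with $0\le j<b$. In the range $-s\le a\le-b$, the two lifted strips between rows $j$ and $b$ thus leave row $j$ through different chambers. By (B3) they form one flat strip.

It follows that for $-s\le a\le-2b-2$, the geodesic from $x(a,b)$ to $\gamma x(a,b)$ has length at most $2b$ and is perpendicular to row $b$. Its initial direction is the midpoint of an edge of the link. Only $q$ points of the link are at angle $\pi/2$ from such a midpoint. On the other hand, after its first step the row continues uniformly among $q^2$ choices. So for a fixed lift of $x_p$ and a fixed $\gamma$, this behavior has probability $O(q^{2b-s})$. As $\Lambda$ acts freely, there are $O(T^2q^{4b})$ possible $\gamma$. The total probability is $O(T^2q^{-T})$.

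\emph{Step 2: a limit function.} We may assume $\lambda/T\to\bar\lambda$. By \eqref{eq-increment}, the random functions $c(T\,\cdot)/T$ are reliably within $o(1)$ of a compact set of Lipschitz functions. By \eqref{eq-failure}, \eqref{eq-top} and Step 1, there is a deterministic nondecreasing Lipschitz function $\bar c$ on $[-5\mu,\bar\lambda]$ such that:
\begin{itemize}
\item $\bar c(\bar\lambda)\ge\epsilon$, and $\bar c$ vanishes when a coordinate is at most $-4$;
\item an event $E_0$ of the form $\{\|c(T\,\cdot)/T-\bar c\|_\infty\le o(1)\}$ has probability at least $1/T$.
\end{itemize}
(Take $\bar c$ in the support of a limiting law, and let the error tend to $0$ slowly.)

We claim that $\bar c$ is supermodular. Let $p_-$ and $p_+$ be the coordinatewise minimum and maximum of $p$ and $p'$. By \eqref{eq-increment} and \eqref{eq-condition},
$$c(p)-c(p_-)\lesssim c(p_+)-c(p')+\iota(x^{p_-}\mid x^-,x^p,x^{p'}).$$
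The polygon $[p_-,R\mu]$ arises from $[p,R\mu]\vee[p',R\mu]$ by pushing only the $31$-side, which stays inside $[p_-,p_+]$. It suffices to show that such pushes contribute nothing in the limit, along outcomes chosen in $E_0$.

Given $v\in[-5\mu,\bar\lambda]$, let $w$ be the coordinatewise minimum of $0$ and $v-\epsilon\mu/20$. Then $|[w,v]|\le1-4\epsilon/5$. So \eqref{eq-unmixed} holds near $Tv$ for $z=x$ and $S=x_{Tw}$, and we obtain a profile at scale $\ell=T$ near $v$. For lattice points $Tw\le u\le u'$, \eqref{eq-condition} and (B2) give
\begin{equation}\label{eq-haar}
|[u,u']|\lesssim\iota(x_{[u,u']}\mid x_{[Tw,u]})\lesssim\iota(x_{[u,u']}\mid S,x_u).
\end{equation}
By parts (c) and (e) of Proposition~\ref{prop-rates}, $e_{31}=0$ a.e.\ near $v$. By part (b), pushing the $31$-side of a small hexagon near $v$ does not change this profile. Now $S$ is a function of $x^-$. So \eqref{eq-condition} bounds each short push of the large polygon, given $x^-$, by the push of a small hexagon inside it, given $S$. Finitely many such neighborhoods cover $[-5\mu,\bar\lambda]$, and the claim follows.

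\emph{Step 3: choosing the position.} By Step 2, $\bar c$ is the distribution function of a nonzero measure $\mathfrak m$ on $[-4\mu,\bar\lambda]$ whose marginals have bounded densities. We claim that there are $\bar p=(\bar a,\bar b)$ and $\eta>0$ such that, as $J\to0$,
\begin{equation}\label{eq-lebesgue}
\bar c(\bar p-t\omega_i)-\bar c(\bar p-t'\omega_i)\ge\eta(t'-t)-o(J)\qquad(i=1,2,\ \ 0\le t\le t'\le J).
\end{equation}
For $i=1$, the left side is the mass of $\{\bar a-t'<a\le\bar a-t,\ b\le\bar b\}$.

Suppose first that the support of $\mathfrak m$ is totally ordered. Take $\bar p$ in the support so that each of its coordinates is a Lebesgue point, with positive density, of the corresponding marginal. All the mass with $a<\bar a$ has $b\le\bar b$, and vice versa, so \eqref{eq-lebesgue} holds.

Otherwise there are boxes $B_1,B_2$ of positive mass, with $B_1$ strictly below and to the right of $B_2$. Take for $\bar a$ a Lebesgue point with positive density of the first marginal of $\mathfrak m|_{B_1}$. Take for $\bar b$ such a point of the second marginal of $\mathfrak m|_{B_2}$. Again \eqref{eq-lebesgue} holds.

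Let $p\le\lambda$ be a lattice point at distance $o(T)$ from $T\bar p$. Let $k/T\to0$ so slowly that $\sqrt T$, this distance, and the error in $E_0$ multiplied by $T$ are all $o(k)$. Let $w$ be the coordinatewise minimum of $0$ and $p-2k\mu$. Then $w\le p-2k\mu$ and $|[w,p]|\le(1-\epsilon)T+8k$. By \eqref{eq-increment}, (B1) and \eqref{eq-condition},
$$c(p-j\omega_i)-c(p-j'\omega_i)\lesssim\iota\big(x_{[p-j'\omega_i,p]}\mid x_w,x_{[p-j\omega_i,p]}\big).$$
On $E_0$ the left side is at least $\eta(j'-j)-o(k)$, by \eqref{eq-lebesgue}. Restrict $x$ to $[w,p]$ and translate $p$ to $0$.
\end{proof}

\subsection{Joining two charts}
Keep the notation of Lemma~\ref{lem-junction}, and let $E$ be the event \eqref{eq-spread}. Put $S=x_w$. Under $\P_0$, let $x$ be uniform on $[w,0]$, and let $x'$ be a conditionally independent copy of $x$ given $(S,x_0)$. Lift both with the same vertex at $0$. Composing with $*$ and extending, we obtain two sectors with a common tip.

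These sectors are almost opposite. To see this, let $j_0=\lceil(\delta k+\sqrt T)/\eta\rceil=o(k)$. Condition on $(S,x_0)$, and let $\nu$ be the conditional law of $x$ restricted to $E$. By \eqref{eq-spread}, each point and each line of depth $j_0$ has $\nu$-mass at most $q^{-\sqrt T}$.

Let $\theta$ be the $\nu\otimes\nu$-mass of the pairs in which the point of the first is incident with the line of the second at depth $2j_0$. Two applications of Cauchy--Schwarz bound $\theta^4$ by the $\nu^{\otimes4}$-mass of the event that two points are both incident with two lines. By Lemma~\ref{lem-incidence}, either the two points or the two lines then agree to depth $j_0$. Hence $\theta^4\le2q^{-\sqrt T}$.

Let $\mathcal G$ be the event that $x,x'\in E$ and that the two sectors satisfy the hypothesis of Lemma~\ref{lem-glue} with $m=2j_0$. Since $\P_0(x,x'\in E)\ge\P_0(E)^2\ge(2T)^{-2}$, we have $\P_0(\mathcal G)\ge T^{-3}$ for large $n$. From now on we work under $\P=\P_0(\,\cdot\mid\mathcal G)$, and let $z$ be the chart given by Lemma~\ref{lem-glue}, restricted to $[-k\mu,k\mu]$.

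For every lattice polygon $\Omega\subset[-k\mu,0]$, (B2) shows that $z_\Omega$ and $x_\Omega$ determine each other up to $q^{o(k)}$ possibilities. The same holds for $z_{\Omega^*}$ and $x'_\Omega$. Given $S$, each $z_v$ takes at most $q^{(1-\epsilon)T+O(k)}$ values, so \eqref{eq-unmixed} holds. Let $h$ be a profile of $(z,S)$ at scale $\ell=k$, on the polygon $\Pi=[-\mu,\mu]$.

\begin{lemma}\label{lem-profile}
The profile $h$ satisfies
\begin{gather}
h([-\mu,0])=h(-\mu)+4,\qquad h([0,\mu])=h(\mu)+4,\label{eq-full}\\
h(\Pi)+h(0)=h([-\mu,0])+h([0,\mu]).\label{eq-indep}
\end{gather}
Moreover, $e_{12}\ge\eta$ and $e_{32}\ge\eta$ a.e.\ on the square $\mathcal Q=\{0<a<1,\ -1<b<0\}$.
\end{lemma}
\begin{proof}
Passing between $\P$ and $\P_0$, or between $z$ and $(x,x')$, changes informations by $o(k)$. So \eqref{eq-full} follows as in \eqref{eq-haar}, because $x$ and $x'$ are uniform under $\P_0$. Identity \eqref{eq-indep} expresses their conditional independence, since $\Pi=[-\mu,0]\vee[0,\mu]$. Conditional independence and \eqref{eq-spread} for $x'$ also give
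\begin{equation}\label{eq-growth}
h([-\mu,s'\omega_1])-h([-\mu,s\omega_1])\ge\eta(s'-s)\qquad(0\le s\le s'\le1),
\end{equation}
because $[-\mu,s\omega_1]=[-\mu,0]\vee[0,s\omega_1]$.

By \eqref{eq-full} and the reflected forms of Proposition~\ref{prop-rates}(c) and (e), $e_{13}=0$ a.e.\ on $[0,\mu]$. For small $t>0$ and $2t\le s\le1-2t$, consider the hexagons
$$\Omega_s=\{-1+t\le a\le s,\ \ -1+t\le b\le2t,\ \ -2+3t\le a+b\le s+t\}.$$
Their levels are within $O(t)$ of those of $[-\mu,s\omega_1]$. We pass from $\Omega_s$ to $\Omega_{s'}$ by alternating short pushes of the sides $12$ and $13$. The $13$-side stays in the interior of $[0,\mu]$, so by Proposition~\ref{prop-rates}(b) its pushes do not change $h$. Applying (b) to the $12$-side and using \eqref{eq-growth}, we obtain
$$\int_s^{s'}e_{12}(a,b)\,da\ge\eta(s'-s)-O(t)\qquad\text{for a.e.\ }b\in(-1+t,0).$$
Letting $t\to0$ gives $e_{12}\ge\eta$ a.e.\ on $\mathcal Q$. The reflection $*$ preserves $\mathcal Q$ and exchanges the roots $12$ and $32$. The same argument with the roles of $x$ and $x'$ exchanged therefore gives $e_{32}\ge\eta$.
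\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm-sphere}}]
For $v\in\Pi$, use \eqref{eq-submod}, \eqref{eq-lip}, \eqref{eq-full} and \eqref{eq-indep} in this order:
\begin{align*}
h(\Pi)+h(v)&\le h([-\mu,v])+h([v,\mu])\\
&\le h(-\mu)+h(\mu)+8=h(\Pi)+h(0).
\end{align*}
Thus
\begin{equation}\label{eq-max}
h(v)\le h(0),\quad\text{and equality implies}\quad h([-\mu,v])=h(-\mu)+|[-\mu,v]| .
\end{equation}

Let $\tau=(1,-1)$. By Proposition~\ref{prop-rates}(a), almost everywhere
\begin{equation}\label{eq-derivative}
\partial_\tau h=(e_{12}-e_{23})+(e_{32}-e_{21}).
\end{equation}
On $\mathcal Q$ both $e_{12}$ and $e_{32}$ are positive. If $e_{23}>0$, two applications of Proposition~\ref{prop-rates}(d) give $e_{23}\le e_{13}\le e_{12}$. If $e_{21}>0$, they give $e_{21}\le e_{31}\le e_{32}$. Hence $\partial_\tau h\ge0$ a.e.\ on $\mathcal Q$. By continuity, $h(s\tau)$ is nondecreasing for $0\le s\le1$. In view of \eqref{eq-max},
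$$h(s\tau)=h(0)\qquad(0\le s\le1).$$

The parallelograms $[-\mu,s\tau]$ cover the triangle $\mathcal Q^-=\mathcal Q\cap\{a+b<0\}$. By the equality case of \eqref{eq-max} and Proposition~\ref{prop-rates}(c), $e_{12}=e_{23}=e_{13}=1$ a.e.\ on $\mathcal Q^-$. By part (e), $e_{31}=0$ there. Since $e_{32}>0$, part (d) then forces $e_{21}=0$. So \eqref{eq-derivative} becomes
$$\partial_\tau h=e_{32}\ge\eta\qquad\text{a.e.\ on }\mathcal Q^-.$$
The segment from $0$ to $\tau$ is a side of $\mathcal Q^-$. By continuity, $h(\tau)\ge h(0)+\eta$, contradicting \eqref{eq-max}. So \eqref{eq-failure} is impossible.
\end{proof}

\section{Concluding remarks and open problems}\label{sec-conclusion}

\begin{itemize}
\item Peres's conjecture for general vertex-transitive expanders remains open. Our proof uses the flats of $\B$, and it uses that the walk is uniform on vector spheres, through \eqref{eq-full}. It does not cover other generating sets of the same groups.

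\item The infinite families of triangle complexes of fixed order that we know of come from $\mathrm{PGL}_3$ over local fields. Theorem~\ref{thm-main} applies to all of their finite covers, congruence or not, and to any exotic family that may exist.

\item The compactness arguments give only a window of size $o(\log n)$.
\begin{question}
Is the window $O(\sqrt{\log n})$ for all vertex-transitive triangle complexes, as it is for Ramanujan ones \cite{CP}?
\end{question}

\item The inequality $\partial_\tau h\ge0$ uses the configuration of the six roots of $A_2$.
\begin{question}
Is there a similar local argument when the links are generalized quadrangles or hexagons, or projective geometries of higher dimension?
\end{question}
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AB} P. Abramenko and K. S. Brown, \emph{Buildings: Theory and Applications}, Springer, 2008.
\bibitem{Altschuler} D. J. Altschuler, \emph{Long-range expanders: construction and cutoff}, arXiv:2609.14945.
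\bibitem{BCL} U. Bader, P.-E. Caprace and J. L\'ecureux, \emph{On the linearity of lattices in affine buildings and ergodicity of the singular Cartan flow}, J. Amer. Math. Soc. 32 (2019).
\bibitem{BL} C. Bordenave and H. Lacoin, \emph{Cutoff at the entropic time for random walks on covered expander graphs}, arXiv:1812.06769.
\bibitem{CMSZ} D. I. Cartwright, A. M. Mantero, T. Steger and A. Zappa, \emph{Groups acting simply transitively on the vertices of a building of type $\widetilde A_2$, I}, Geom. Dedicata 47 (1993).
\bibitem{CP} M. Chapman and O. Parzanchevski, \emph{Cutoff on Ramanujan complexes and classical groups}, arXiv:1901.09383.
\bibitem{DEP} R. Dalal, S. Evra and O. Parzanchevski, \emph{Optimal expansion in unitary groups I: Golden adelic groups and cutoff}, arXiv:2509.09047.
\bibitem{DLP} J. Ding, E. Lubetzky and Y. Peres, \emph{Total variation cutoff in birth-and-death chains}, Probab. Theory Related Fields 146 (2010).
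\bibitem{EK} M. Einsiedler and A. Katok, \emph{Invariant measures on $G/\Gamma$ for split simple Lie groups}, Comm. Pure Appl. Math. 56 (2003).
\bibitem{EFMP} S. Evra, B. Feigon, K. Maurischat and O. Parzanchevski, \emph{Ramanujan bigraphs}, arXiv:2312.06507.
\bibitem{FL} M. Fraczyk and M. Lee, \emph{Discrete subgroups with finite Bowen--Margulis--Sullivan measure in higher rank}, preprint, 2023.
\bibitem{FMW} M. Fraczyk, S. Mellick and A. Wilkens, \emph{Poisson--Voronoi tessellations and fixed price in higher rank}, preprint, 2023.
\bibitem{GMSY} I. Gekhtman, S. Machado, O. Solan and Y. Yifrach, \emph{Applications of almost stationarity I: quantitative growth of injectivity radius and the Stuck--Zimmer theorem}, arXiv:2608.01382.
\bibitem{GK1} K. Golubev and A. Kamber, \emph{Cutoff on graphs and the Sarnak--Xue density of eigenvalues}, arXiv:1905.11165.
\bibitem{GK2} K. Golubev and A. Kamber, \emph{On Sarnak's density conjecture and its applications}, arXiv:2004.00373.
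\bibitem{HVM} G. Hanssens and H. Van Maldeghem, \emph{On projective Hjelmslev planes of level $n$}, Glasgow Math. J. 31 (1989).
\bibitem{Kaufman} R. Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika 15 (1968).
\bibitem{LP} E. Lubetzky and Y. Peres, \emph{Cutoff on all Ramanujan graphs}, Geom. Funct. Anal. 26 (2016).
\bibitem{LS} E. Lubetzky and A. Sly, \emph{Explicit expanders with cutoff phenomena}, Electron. J. Probab. 16 (2011).
\bibitem{NZ} A. Nevo and R. J. Zimmer, \emph{A structure theorem for actions of semisimple Lie groups}, Ann. of Math. 156 (2002).
\bibitem{Oppenheim} I. Oppenheim, \emph{Local spectral expansion approach to high dimensional expanders I: descent of spectral gaps}, Discrete Comput. Geom. 59 (2018).
\bibitem{Ozawa} N. Ozawa, \emph{An entropic proof of cutoff on Ramanujan graphs}, Electron. Commun. Probab. 25 (2020).
\bibitem{Parkinson} J. Parkinson, \emph{Isotropic random walks on affine buildings}, Ann. Inst. Fourier 57 (2007).
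\bibitem{Salez} J. Salez, \emph{Modern aspects of Markov chains: entropy, curvature and the cutoff phenomenon}, arXiv:2508.21055.
\bibitem{Tits} J. Tits, \emph{A local approach to buildings}, in The Geometric Vein, Springer, 1981.
\end{thebibliography}

\end{document}
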